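\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Loc}{Loc}
\newcommand{\D}{\mathbf{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\bb}{\mathfrak{b}}

\begin{document}

\title{Unbounded silting objects over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

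\begin{abstract}
We extend the classification of 1-tilting classes over a commutative ring $R$ to unbounded silting objects. If $R$ has cardinality less than $\aleph_\omega$, or finite Krull dimension, then silting objects of finite type correspond bijectively to cosilting objects of cofinite type, and to the integer-valued functions on the spectrum whose superlevel sets are Thomason. The bound on the cardinality is optimal. Over a valuation domain we classify all silting objects, with no finiteness assumption. In particular, we show that a silting object need not be of finite type.
\end{abstract}

\maketitle

\section{Introduction}

Hrbek proved in \cite[Theorem 3.16]{H1} that over any commutative ring $R$, both the 1-tilting classes and the 1-cotilting classes of cofinite type are parametrized by those Thomason subsets of $\spec R$ which come from faithful Gabriel topologies. Faithfulness was dropped by passing to silting modules \cite{AH1}, and $n$-tilting classes were described in \cite{HS}. By \cite{H2,MV,AH2}, these results are now parts of a single one: bounded silting complexes, and bounded cosilting complexes of cofinite type, correspond to bounded filtrations of $\spec R$ by Thomason sets. The remaining hypothesis is boundedness. It was removed on the cosilting side in \cite{HHZ}, where cosilting objects of cofinite type were matched with non-degenerate Thomason filtrations. On the silting side, character duality embeds the objects of finite type into the cosilting objects of cofinite type, and this map is onto if $R$ is noetherian \cite{AH2}.

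One would hope that non-degenerate Thomason filtrations classify all silting objects over every commutative ring. This statement has two halves: that every filtration comes from a silting object, and that every silting object is of finite type. We decide both. The first half holds for all rings of cardinality less than $\aleph_\omega$, for all rings of finite Krull dimension, and for some further classes of rings (Theorem~\ref{main}). It fails for a ring of cardinality $\aleph_\omega$ (Theorem~\ref{counter}). That ring also has a faithfully flat algebra which does not generate its derived category. This strengthens the known failure of descendability \cite{Ao,Ze}, and it shows that the generation theorem of \cite{BHM} needs a hypothesis on the ring.

The second half fails already for a countable valuation domain. In the last section we classify all silting objects over an arbitrary valuation domain (Theorem~\ref{val}). They correspond to the semicontinuous functions $\spec R\to\Z$ which are monotone on every interval on which they are bounded, and those of finite type correspond to the monotone ones. We know of no earlier example, over any ring, of a silting object which is not of finite type. The closest work is the classification of definable coaisles over valuation domains by Bazzoni and Hrbek \cite{BH}, which covers the pure-injective cosilting objects, including unbounded ones. We borrow from there the reduction to cohomology and the use of intervals of primes.

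We do not classify the silting objects outside finite type over an arbitrary commutative ring. What is left open is stated in Remark~\ref{open}.

\section{Preliminaries}

\subsection{Basic notation}
Throughout, $R$ is a commutative ring, $\D(R)$ is its unbounded derived category, and $\kappa(\p)$ is the residue field at a prime $\p$. Complexes are indexed cohomologically, and $\D^{\le n}$, $\D^{\ge n}$ have the usual meaning. An undecorated $\otimes$ is the derived tensor product over $R$, while a tensor product with a subscript is underived. We put $X^+=\Hom_\Z(X,\mathbb{Q}/\Z)$. For a class $\mathcal S$ of objects and a set $I$ of integers, $\mathcal S^{\perp_I}$ consists of all $X$ such that $\Hom(S,X[i])=0$ for $S\in\mathcal S$ and $i\in I$. The class ${}^{\perp_I}\mathcal S$ is defined dually.

The localizing subcategory generated by $\mathcal S$ is denoted by $\Loc(\mathcal S)$, and we say that $\mathcal S$ \emph{generates} if $\Loc(\mathcal S)=\D(R)$. Localizing subcategories are closed under direct limits of complexes and under tensoring with any object. The aisle of a t-structure is closed under direct limits of complexes \cite[Proposition 4.2]{SSV} and under tensoring with objects of $\D^{\le0}$ \cite[Proposition 2.2]{H2}.

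Let $K(I)\in\D^{\le0}$ be the Koszul complex on a finite generating set of an ideal $I$. Its cohomology is annihilated by $I$, and $H^0(K(I))=R/I$. Hence, for a bounded above complex $X$,
\begin{equation}\label{koszul}
K(I)\otimes X\in\D^{\le n}\iff R/I\otimes X\in\D^{\le n}.
\end{equation}

\subsection{Prime spectrum}
The sets $V(I)\setminus V(x)$, with $I$ finitely generated and $x\in R$, form a basis of the \emph{constructible topology}, which makes $\spec R$ a Stone space. A set is \emph{Thomason} if it is a union of sets $V(I)$ with $I$ finitely generated. Equivalently, it is closed under specialization and open in the constructible topology.

\begin{definition}
A function $f\colon\spec R\to\Z$ is \emph{semicontinuous} if all the sets $\{f\ge n\}$ are open in the constructible topology. It is a \emph{Thomason function} if all these sets are Thomason, that is, if $f$ is semicontinuous and monotone with respect to inclusion.
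\end{definition}

A semicontinuous function is bounded below, by compactness. The assignment $f\mapsto(\{f\ge n\})_{n\in\Z}$ identifies Thomason functions with the non-degenerate Thomason filtrations of \cite{HHZ}. For a Thomason function $f$ we put
$$\V_f=\{X\in\D(R)\mid K(I)\otimes X\in\D^{\le-n}\text{ whenever }V(I)\subseteq\{f\ge n\}\}.$$

\subsection{Silting and cosilting}
An object $T\in\D(R)$ is \emph{silting} if $(T^{\perp_{>0}},T^{\perp_{\le0}})$ is a t-structure. Equivalently, $T$ generates, and the class $\V_T=T^{\perp_{>0}}$ contains $T$ and is closed under coproducts \cite[Proposition 4.13]{PV}. We call $\V_T$ the \emph{silting class} of $T$. Silting objects with the same class are \emph{equivalent}. We say that $T$ is of \emph{finite type} if $\V_T=\mathcal S^{\perp_0}$ for a set $\mathcal S$ of compact objects. Dually, $C$ is \emph{cosilting} if $({}^{\perp_{\le0}}C,{}^{\perp_{>0}}C)$ is a t-structure, and it is of \emph{cofinite type} if this t-structure is compactly generated. We will use the following known results.

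\begin{thm}\label{known}
\begin{enumerate}[\rm(i)]
\item \textup{(\cite[Theorem 5.1]{H2}, \cite[Theorem 3.1]{AH2})} The classes $\mathcal S^{\perp_0}$, where $\mathcal S$ is a set of compact objects closed under $[-1]$, are precisely the classes
$$\{X\mid K(I)\otimes X\in\D^{\le-n}\text{ whenever }V(I)\subseteq Z_n\},$$
where $(Z_n)_{n\in\Z}$ is a descending chain of Thomason sets.
\item \textup{(\cite[Proposition 5.12]{HHZ}, \cite[Theorem 3.3]{AH2})} Thomason functions correspond bijectively to equivalence classes of cosilting objects of cofinite type. The object $C_f$ attached to $f$ satisfies ${}^{\perp_{>0}}C_f=\{X\mid X^+\in\V_f\}$. If $T$ is silting and $\V_T=\V_f$, then $T^+$ is cosilting and equivalent to $C_f$.
\item \textup{(\cite{MV}, see also \cite{AH2})} A silting object $T$ such that $\D^{\le-n}\subseteq\V_T\subseteq\D^{\le n}$ for some $n$ is of finite type.
\end{enumerate}
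\end{thm}

The next lemma is a variant of \cite[Theorem 4.11]{An}.

\begin{lem}\label{criterion}
Let $\mathcal S$ be a set of objects closed under $[-1]$, and put $\V=\mathcal S^{\perp_0}$. Suppose that $\V$ is closed under coproducts, lies in some $\D^{\le m}$, and generates. Then $\V$ is a silting class.
\end{lem}
\begin{proof}
We may assume $m=0$, so that $Y_0=R$ belongs to $\mathcal U={}^{\perp_{>0}}\V$. The small object argument \cite[\S3]{SS1} yields triangles $Y_i\to T_i\to Y_{i+1}\to Y_i[1]$ for $i\ge0$, with $T_i\in\V$ and $Y_{i+1}\in\mathcal U$. Then $T=\bigoplus T_i$ lies in $\V\cap\mathcal U$, and so $\V\subseteq T^{\perp_{>0}}$.

Let $\V'\subseteq\V$ be the smallest class containing $T$ and closed under extensions, coproducts and $[1]$. By \cite{AJS}, every object $X$ fits in a triangle $X'\to X\to X''\to X'[1]$ with $X'\in\V'$ and $X''\in T^{\perp_{\le0}}$. If $X\in\V$, then $X''\in\V\cap T^{\perp_\Z}$. Hence $H^j(X'')\cong\Hom(Y_i,X''[i+j])$ for all $i\ge0$, and the latter group vanishes for large $i$. Thus $\V=\V'$, and therefore $T$ generates. Now if $X\in T^{\perp_{>0}}$, then $X''\in T^{\perp_\Z}=0$. So $T^{\perp_{>0}}=\V$, and $T$ is silting.
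\end{proof}

\section{Silting objects of finite type}

\subsection{General formulas}
Let $T$ be silting and let $R\to S$ be a homomorphism of commutative rings. Since $T\otimes S\in\V_T$, adjunction shows that $T\otimes S$ is silting in $\D(S)$, and that its class consists of the complexes of $S$-modules which lie in $\V_T$ (cf.\ \cite{BHM}). We refer to this as \emph{base change}. Over a field, a silting object is non-zero and concentrated in one degree.

\begin{definition}
For a silting object $T$, define $f_T\colon\spec R\to\Z$ by requiring that $T\otimes\kappa(\p)$ be concentrated in degree $-f_T(\p)$.
\end{definition}

Thus $\kappa(\p)[n]\in\V_T$ if and only if $n\ge f_T(\p)$, and $f_{T\otimes S}$ is the composite of $f_T$ with the map $\spec S\to\spec R$. If $T$ is of finite type, then testing Theorem~\ref{known}(i) on residue fields gives $Z_n=\{f_T\ge n\}$. So in this case $f_T$ is a Thomason function and $\V_T=\V_{f_T}$.

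\begin{lem}\label{connective}
Let $T$ be any silting object.
\begin{enumerate}[\rm(i)]
\item The function $f_T$ is semicontinuous.
\item Let $S$ be a commutative $R$-algebra such that $f_T\ge n$ on the image of $\spec S$. Then $S\otimes X\in\D^{\le-n}$ for all $X\in\V_T$. In particular, $\V_T\subseteq\D^{\le-\min f_T}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $S$ be the product of the fields $\kappa(\p)$ with $f_T(\p)\le n$. Then $S[n]\in\V_T$, and by base change $M[n]\in\V_T$ for every $S$-module $M$. Hence $\{f_T\le n\}$ equals the image of $\spec S$, which is closed in the constructible topology.

(ii) By base change we may assume $S=R$. Suppose that for each $j\ge0$ there is $X_j\in\V_T[j]$ with $H^0(X_j)\ne0$. The cone of $\bigoplus X_j\to\prod X_j$ is non-zero, and it does not change if finitely many terms are omitted. So it lies in $\bigcap_j\V_T[j]=T^{\perp_\Z}=0$, which is absurd. Therefore every $X\in\V_T$ is bounded above.

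Let $M=H^t(X)\ne0$ be the top cohomology of such an $X$. We adapt an idea from \cite[Lemma 3.14]{H1}. The finitely generated ideals $I$ with $IM=M$ form a set $\mathcal G$ which is closed under products and does not contain $0$. Let $\q$ be maximal among the ideals containing no member of $\mathcal G$. Then $\q$ is prime. Consider the element $\mathbf m=(m)_{m\in M}$ of $M^M$, and suppose that it vanishes in $M^M\otimes_R\kappa(\q)$. Then $aM\subseteq I'M$ for some $a\notin\q$ and some finitely generated $I'\subseteq\q$. By maximality, $I+aR\in\mathcal G$ for some finitely generated $I\subseteq\q$. Hence $I+I'\in\mathcal G$, a contradiction.

We conclude that $H^t(X^M\otimes\kappa(\q))\ne0$. As $X^M\otimes\kappa(\q)\in\V_T$, its summand $\kappa(\q)[-t]$ lies in $\V_T$. So $-t\ge f_T(\q)\ge n$.
\end{proof}

\begin{prop}\label{tfae}
For a Thomason function $f$, the following are equivalent:
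\begin{enumerate}[\rm(i)]
\item $f=f_T$ for a silting object $T$ of finite type,
\item $f=f_T$ for some silting object $T$,
\item $\V_f$ generates.
\end{enumerate}
\end{prop}
\begin{proof}
Clearly (i) implies (ii). If (ii) holds, then $T\in\V_f$ by Lemma~\ref{connective} and \eqref{koszul}, which gives (iii). If (iii) holds, then $\V_f$ is a silting class of finite type by Theorem~\ref{known}(i) and Lemma~\ref{criterion}, and its function is $f$.
\end{proof}

\subsection{Generating the derived category}
Let $\mathcal E$ be a sheaf of $R$-modules on a Stone space $W$. The global sections functor on $W$ is exact and faithful, and it commutes with direct sums. So for every complex $C$, the module $H^i(C\otimes\Gamma(W,\mathcal E))$ consists of the sections of a sheaf with stalks $H^i(C\otimes\mathcal E_w)$.

\begin{lem}\label{baire}
Let $\V=\{X\mid C_\lambda\otimes X\in\D^{\le n_\lambda}\text{ for all }\lambda\}$ for some complexes $C_\lambda$ and integers $n_\lambda$. Suppose that $W$ is covered by closed subsets $W_n$, $n\in\Z$, such that $\mathcal E_w[n]\in\V$ for all $w\in W_n$. Then $\Gamma(W,\mathcal E)\in\Loc(\V)$.
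\end{lem}
\begin{proof}
For a closed set $Y\subseteq W$ put $E_Y=\Gamma(Y,\mathcal E|_Y)$. By the remark above, $E_Y[n]\in\V$ if $Y\subseteq W_n$. We define a descending chain of closed sets, starting with $Y_0=W$ and taking intersections at limit ordinals. If $Y_\alpha\ne\emptyset$, Baire's theorem provides a non-empty clopen subset $O_\alpha$ of $Y_\alpha$ contained in some $W_n$, and we put $Y_{\alpha+1}=Y_\alpha\setminus O_\alpha$. The chain ends with the empty set.

We have $E_{Y_\alpha}=E_{O_\alpha}\oplus E_{Y_{\alpha+1}}$, and $E_{Y_\beta}=\varinjlim_{\alpha<\beta}E_{Y_\alpha}$ for limit $\beta$. So the kernels of the surjections $E_W\to E_{Y_\alpha}$ form a filtration of $E_W$ with factors $E_{O_\alpha}\in\Loc(\V)$.
\end{proof}

\begin{prop}\label{generate}
Let $f$ be a Thomason function. Then $\V_f$ generates in each of the following cases:
\begin{enumerate}[\rm(i)]
\item every faithfully flat commutative $R$-algebra generates $\D(R)$,
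\item there is $d$ such that $H^i(U,\mathcal O)=0$ for all $i>d$ and all quasi-compact open $U\subseteq\spec R$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $W$ be $\spec R$ with the constructible topology, and let $\mathcal E$ be the inverse image of the structure sheaf on $W$. The algebra $S=\Gamma(W,\mathcal E)$ is the w-localization of $R$ introduced in \cite[\S2]{BS}. It is faithfully flat, since $\mathcal E$ has stalks $R_\p$. If $f(\p)\le n$, then $K(I)_\p=0$ whenever $V(I)\subseteq\{f>n\}$, and so $R_\p[n]\in\V_f$. Lemma~\ref{baire} with $W_n=\{f\le n\}$ gives $S\in\Loc(\V_f)$.

(ii) Let $\Gamma_n\to R\to L_n\to\Gamma_n[1]$ be the localization triangle of the Thomason set $Z_n=\{f\ge n\}$. Thus $\Gamma_n$ lies in the localizing subcategory generated by the complexes $K(I)$ with $V(I)\subseteq Z_n$, and $K(I)\otimes L_n=0$ for these $I$. The object $L_n$ is a direct limit of \v{C}ech complexes computing the cohomology of quasi-compact open sets. Hence $L_n\in\D^{\le d}$, and so $L_n[n+d]\in\V_f$.

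Suppose that $K_0=R$ is not in $\Loc(\V_f)$. If $K_{n-1}\notin\Loc(\V_f)$, then $K_{n-1}\otimes\Gamma_n\notin\Loc(\V_f)$. So there is a finitely generated ideal $I_n$ with $V(I_n)\subseteq Z_n$ such that $K_n=K_{n-1}\otimes K(I_n)\notin\Loc(\V_f)$. As all the $K_n$ are non-zero, the ideal $\sum_nI_n$ is proper. A prime containing it lies in every $Z_n$, which is impossible.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{main}
Let $R$ be a commutative ring satisfying one of the following conditions:
\begin{enumerate}[\rm(a)]
\item $|R|<\aleph_\omega$,
\item $R$ has finite Krull dimension,
\item $R$ has weak global dimension at most one,
\item the pure-injective objects generate $\D(R)$.
\end{enumerate}
Then there are bijections between:
\begin{enumerate}[\rm(1)]
\item equivalence classes of silting objects $T$ of finite type,
\item equivalence classes of cosilting objects of cofinite type,
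\item Thomason functions $f\colon\spec R\to\Z$.
\end{enumerate}
They are given by the following formulas.
\begin{center}
\begin{tabular}{|l|l|}
\hline
Bijection & Formula\\
\hline
$(1)\to(2)$ & $T\mapsto T^+$\\
$(1)\to(3)$ & $T\mapsto f_T$\\
$(3)\to(1)$ & $f\mapsto$ the silting objects with class $\V_f$\\
$(3)\to(2)$ & $f\mapsto C_f$\\
\hline
\end{tabular}
\end{center}
\end{thm}
\begin{proof}
By Theorem~\ref{known}(ii) and Proposition~\ref{tfae}, it is enough to verify one of the hypotheses of Proposition~\ref{generate}.

(a) We use the argument of \cite[\S3.3]{Ma}. If $|R|\le\aleph_r$, then flat modules have projective dimension at most $r+1$ \cite{GJ}. Let $S$ be a faithfully flat algebra and put $Q=S/R$. The module $Q$ is flat, and $S$ is the cone of a map $Q[-1]\to R$. The $m$-th tensor power of this map has its cone in $\Loc(S)$. It is an element of $\ext^m_R(Q^{\otimes m},R)$, and so it vanishes for $m>r+1$. Then $R$ is a direct summand of the cone.

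(b) A spectral space of dimension at most $d$ has cohomological dimension at most $d$ \cite{Sc}.

(c) The vanishing of $H^i(U,\mathcal O)$ for $i>0$ can be checked after localizing at the primes of $R$. These localizations are valuation domains, whose quasi-compact open sets are affine.

(d) It is proved in \cite{BHM} that under this hypothesis every pure ring extension of $R$ generates $\D(R)$.
\end{proof}

\begin{rem}
Condition (d) holds for noetherian rings, whose residue fields generate, and this case is \cite[Theorem 3.8]{AH2}. If $f$ is bounded, then $\V_f$ contains a shift of $R$, so the bounded case needs no condition on the ring. If $f$ is the characteristic function of a Thomason set $Z$, then the modules in $\V_f$ are those divisible by all finitely generated ideals $I$ with $V(I)\subseteq Z$. When these ideals are faithful, this is the 1-tilting class attached to $Z$ in \cite{H1}.
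\end{rem}

\section{Optimality of the cardinal bound}

\subsection{Derived limits}
Fix a countable field $k$. Suppose we are given a set $A$ and, for each $\alpha\in A$, a non-empty finite tuple $x_\alpha$ of indeterminates. For $B\subseteq A$ put $P_B=k[x_\alpha\mid\alpha\in B]$. Let $\N^{(B)}$ be the directed poset of finitely supported functions $B\to\N$, and for $\nu\in\N^{(A)}$ let $J^\nu$ be the ideal $\prod_\alpha(x_\alpha)^{\nu(\alpha)}$. The following induction is of the kind introduced in \cite{Go,Mi}.

\begin{lem}\label{lim}
If $|A|\ge\aleph_n$ and $F$ is a free $P_A$-module, then $\varprojlim^n_{\nu\in\N^{(A)}}J^\nu F=0$.
\end{lem}
\begin{proof}
An $n$-\emph{cochain on} $B\subseteq A$ assigns to each chain $\nu_0\le\dots\le\nu_n$ in $\N^{(B)}$ an element of $J^{\nu_0}F$. With the usual alternating differential $d$, these cochains compute the derived limits over $\N^{(B)}$. The case $n=0$ says that $\bigcap J^\nu F=0$, which is clear. Let $n>0$ and let $c$ be an $n$-cocycle on $A$.

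Write $F=G\otimes_kP_A$. Call $B$ \emph{closed} if $c$ sends all chains in $\N^{(B)}$ into $G\otimes_kP_B$. Each value of $c$ involves finitely many indeterminates. Hence $A$ is the union of a continuous well-ordered chain of closed subsets $B_\gamma$ with $\aleph_{n-1}\le|B_\gamma|<|A|$.

We claim that $c$ restricts to a coboundary on each $B=B_\gamma$. Let $e\in\N^{(A)}$ be the characteristic function of an element outside $B$. Let $\pi\colon F\to F$ send all $x_\alpha$ with $\alpha\notin B$ to zero. Then $\pi(J^\nu F)\subseteq J^\nu F$ and $\pi(J^{\nu+e}F)=0$ for $\nu\in\N^{(B)}$. The formula
$$h(\nu_0,\dots,\nu_{n-1})=\sum_{j=0}^{n-1}(-1)^j\,\pi c(\nu_0,\dots,\nu_j,\nu_j+e,\dots,\nu_{n-1}+e)$$
defines a cochain on $B$. As $c$ is a cocycle, the prism identity gives
$$dh(\nu_0,\dots,\nu_n)=\pi c(\nu_0+e,\dots,\nu_n+e)-\pi c(\nu_0,\dots,\nu_n)=-c(\nu_0,\dots,\nu_n).$$
This proves the claim.

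It remains to choose cochains $b_\gamma$ on $B_\gamma$ which extend one another and satisfy $db_\gamma=c$. At limit ordinals take unions. Given $b_\gamma$, choose any $b'$ on $B_{\gamma+1}$ with $db'=c$. Then $b'-b_\gamma$ is an $(n-1)$-cocycle on $B_\gamma$. Since $F$ is free over $P_{B_\gamma}$, the induction hypothesis shows that it equals $da$ for a cochain $a$, or vanishes if $n=1$. Extend $a$ by zero to $B_{\gamma+1}$ and put $b_{\gamma+1}=b'-da$.
\end{proof}

\subsection{The example}
Let $A$ be the disjoint union of sets $A_l$, $l\ge2$, with $|A_l|=\aleph_l$. For $\alpha\in A_l$ let the tuple $x_\alpha$ have length $l$. For each $\alpha\in A_l$ and $\beta\notin A_l$ take a further $l$-tuple $y_{\alpha\beta}$ of indeterminates. Put
$$R=P_A[y_{\alpha\beta}]\big/\big(x_\alpha\cdot y_{\alpha\beta}+x_\beta\cdot y_{\beta\alpha}-1\big),$$
where the dot is the scalar product, and $\alpha,\beta$ run over all pairs from different sets $A_l$. The Thomason sets $Z_l=\bigcup_{\alpha\in A_l}V(x_\alpha)$ are pairwise disjoint. So the function $f$ with value $l$ on $Z_l$ and $0$ elsewhere is a Thomason function.

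\begin{thm}\label{counter}
The ring $R$ has cardinality $\aleph_\omega$, and no silting object $T\in\D(R)$ satisfies $f_T=f$. The cosilting object $C_f$ of cofinite type is not equivalent to the character dual of any silting object.
\end{thm}
\begin{proof}
We construct a non-zero object $X\in\V_f^{\perp_\Z}$. Let $\check C_\alpha$ be the \v{C}ech complex of the cover of $\spec k[x_\alpha]\setminus V(x_\alpha)$ by the coordinate charts. For $\alpha\in A_l$ it has $H^0=k[x_\alpha]$, and no other cohomology below degree $l-1$. For $B\subseteq A$, let $\check C_B$ be the direct limit, along the unit maps, of the finite tensor products over $k$ of the $\check C_\alpha$ with $\alpha\in B$. This is a K-flat complex of $P_B$-modules in non-negative degrees. Put
$$X=R\otimes_{P_A}\check C_A.$$
There is a homomorphism $R\to k$ sending each $x_\alpha$ to $(1,0,\dots,0)$. Indeed, for each relation we can send one of its two tuples $y$ to $(1,0,\dots,0)$ and the other to zero. Then $X\otimes k\cong k$, so $X\ne0$.

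Let $\mathcal W_l$ consist of all $Y$ such that $\RHom(V,Y)\in\D^{\ge l}$ for every $V\in\V_f$. This class is closed under extensions, products and $[-1]$. It contains $\D^{\ge l}$, because $\V_f\subseteq\D^{\le0}$. Using brutal truncations, we see that it contains every complex in non-negative degrees whose terms lie in $\mathcal W_l$. We will show that $X\in\mathcal W_{l-1}$ for all $l\ge2$. Fix $l$, and put $B=A\setminus A_l$ and $N=R\otimes_{P_B}\check C_B$.

\emph{Step 1. The terms of $N$ are free over $P_{A_l}$.}
Each term of $\check C_\beta$ is a module over the algebra $\check C^0_\beta$, where an intersection of charts is viewed inside the first of them. Hence each term of $\check C_B$ is a module over the $P_B$-algebra $S=\check C_B^0$. For $\beta\in B$ there is a tuple $u_\beta$ in $S$ with $x_\beta\cdot u_\beta=1$. For all $\alpha\in A_l$ and $\beta\in B$, make the change of variables
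$$y_{\beta\alpha}=y'_{\beta\alpha}-(x_\alpha\cdot y_{\alpha\beta})u_\beta.$$
It turns the corresponding relation into $x_\beta\cdot y'_{\beta\alpha}=1$, so that no relation involves $x_\alpha$ any more. Therefore $R\otimes_{P_B}S\cong S'\otimes_kP_{A_l}$ for an $S$-algebra $S'$, and $N^j\cong(\check C_B^j\otimes_SS')\otimes_kP_{A_l}$.

\emph{Step 2. $N\in\mathcal W_l$.}
Let $F$ be a term of $N$. With $\nu$ running over $\N^{(A_l)}$, there is a triangle
$$\mathbf R\varprojlim J^\nu F\to F\to\mathbf R\varprojlim F/J^\nu F\to\mathbf R\varprojlim J^\nu F[1]$$
in $\D(R)$. Its first term lies in $\D^{\ge l+1}$, by Step 1 and Lemma~\ref{lim}. Since $V(J^\nu R)\subseteq Z_l$, every $V\in\V_f$ satisfies $R/J^\nu R\otimes V\in\D^{\le-l}$. By adjunction, all $R/J^\nu R$-modules lie in $\mathcal W_l$. The third term of the triangle is represented by a complex of products of such modules, placed in non-negative degrees. So it lies in $\mathcal W_l$. Hence $F\in\mathcal W_l$, and then $N\in\mathcal W_l$.

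\emph{Step 3. $X\in\mathcal W_{l-1}$.}
By the K\"unneth formula, the complex $Q=\check C_{A_l}/P_{A_l}$ has no cohomology below degree $l-1$. We have $X=N\otimes_{P_{A_l}}\check C_{A_l}$, so Step 1 gives an exact sequence
$$0\to N\to X\to N\otimes_{P_{A_l}}Q\to0.$$
The last term is the total complex of a first quadrant double complex whose rows are direct sums of copies of $Q$. Thus it lies in $\D^{\ge l-1}$, and $X\in\mathcal W_{l-1}$.

We have shown that $\V_f$ does not generate. By Proposition~\ref{tfae}, no silting object has function $f$. Clearly $|R|\le\aleph_\omega$, and equality follows from Theorem~\ref{main}. Finally, if $T$ is silting, then ${}^{\perp_{>0}}(T^+)=\{Y\mid Y^+\in\V_T\}$ by adjunction. If this were the class of $C_f$, testing on residue fields would give $f_T=f$.
\end{proof}

\begin{cor}
The ring $R$ above has a faithfully flat algebra which does not generate $\D(R)$. The pure-injective objects do not generate $\D(R)$ either.
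\end{cor}
\begin{proof}
Combine Theorem~\ref{counter} with Proposition~\ref{generate}(i) and Theorem~\ref{main}(d).
\end{proof}

\section{Valuation domains}

\subsection{Reduction to modules}
A class of modules is \emph{definable} if it is closed under products, direct limits and pure submodules. Such a class is closed under $(-)^{++}$, and it is determined by the indecomposable pure-injective modules it contains \cite{Pr}. We need a theorem of \v{S}aroch \cite[Theorem 6.1]{Sa}: over any ring, if the right-hand class of a cotorsion pair is closed under direct limits, then it is definable. It was applied to coaisles in \cite[Remark 8.9]{SS2}, and the second half of the next proof follows \cite[\S3]{BH}.

For a silting object $T$, let $\mathcal D_n(T)$ be the class of modules $M$ with $M[n]\in\V_T$.

\begin{lem}\label{cohomology}
Let $R$ have weak global dimension at most one, and let $T$ be silting. Then the classes $\mathcal D_n(T)$ are definable, and
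$$\V_T=\{X\mid H^{-n}(X)\in\mathcal D_n(T)\text{ for all }n\in\Z\}.$$
\end{lem}
\begin{proof}
Let $\Lambda$ be the unital $R$-algebra generated by orthogonal idempotents $e_i$, $i\in\Z$, and elements $d_i=e_{i+1}d_ie_i$ with $d_{i+1}d_i=0$. Complexes of $R$-modules are the left $\Lambda$-modules $M$ which equal $tM=\bigoplus e_iM$. The functor $t$ is exact, preserves direct limits, and is right adjoint to the inclusion of complexes.

Represent $T$ by a K-projective complex of projective modules. Then $\ext^1_\Lambda(T[-i],M)\cong\Hom_{\D(R)}(T,tM[i+1])$. So $\{M\mid tM\in\V_T\}$ is the right-hand class of a cotorsion pair. It is closed under direct limits, and hence it is definable. Since $t(X^{++})$ is the degreewise double dual of a complex $X$, we obtain that $X\in\V_T$ if and only if $X^{++}\in\V_T$. It follows that $\mathcal D_n(T)$ is closed under pure submodules, and so it is definable.

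The cohomology modules of $X^{++}$ are character modules, so they have injective dimension at most one. Hence for each $n$ there is a map $X^{++}\to H^n(X)^{++}[-n]$ inducing the identity in degree $n$, and $X^{++}\cong\prod_nH^n(X)^{++}[-n]$. The formula for $\V_T$ follows.
\end{proof}

The classes $\mathcal D_n=\mathcal D_n(T)$ form an ascending chain. Each is closed under extensions and under $-\otimes_RN$ for any module $N$. The kernel of an epimorphism between two modules of $\mathcal D_n$ lies in $\mathcal D_{n+1}$.

\subsection{Bounded functions}
From now on, $R$ is a valuation domain with maximal ideal $\m$. We use interval notation in the chain $\spec R$. For $\p\subseteq\q$ we put $R_{\p\q}=R_\q/\p R_\q$, a valuation domain with spectrum $[\p,\q]$. A subset of $\spec R$ which is closed in the constructible topology is closed under non-empty unions and intersections of primes. For $0\ne s\in\m$, the prime $\sqrt{sR}$ has the immediate predecessor $\bigcap_js^jR$.

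We now cut $R$ along all of its primes, using the squares that underlie the arc-topology \cite{BM}.

\begin{lem}\label{arc}
There is a sheaf $\mathcal E$ of $R$-algebras on a Stone space $W$ such that:
\begin{enumerate}[\rm(i)]
\item each stalk has the form $\mathcal E_w=R_{\p_w\q_w}$, with no prime strictly between $\p_w$ and $\q_w$,
\item there is an exact sequence $0\to R\to\Gamma(W,\mathcal E)\to\bigoplus_{0\ne\q\ne\m}\kappa(\q)\to0$,
\item if $Z\subseteq\spec R$ is closed in the constructible topology, then the set $\{w\mid\p_w,\q_w\in Z\}$ is closed.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $R$ is not a field. For a finite chain $\Sigma=\{0=\q_0\subsetneq\dots\subsetneq\q_r=\m\}$, let $W_\Sigma$ be the set of the intervals $[\q_{i-1},\q_i]$, and put $E_\Sigma=\prod_iR_{\q_{i-1}\q_i}$. For $\p\subseteq\q\subseteq\rr$, the ring $R_{\p\rr}$ is the fibre product of $R_{\p\q}$ and $R_{\q\rr}$ over $\kappa(\q)$. This gives exact sequences
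$$0\to R\to E_\Sigma\to\bigoplus_{0<i<r}\kappa(\q_i)\to0,$$
compatible with refinement of $\Sigma$. The ring $\varinjlim E_\Sigma$ is the ring of sections of a sheaf $\mathcal E$ on $W=\varprojlim W_\Sigma$, and (ii) follows. At $w=([\p_\Sigma,\q_\Sigma])_\Sigma$ the stalk is $R_{\p_w\q_w}$, where $\p_w=\bigcup\p_\Sigma$ and $\q_w=\bigcap\q_\Sigma$. Every prime belongs to some $\Sigma$, which proves (i).

For (iii), suppose that $\p_w$ or $\q_w$ lies in a set $C=V(s)\setminus V(x)$ disjoint from $Z$. Then $C$ is an interval. Its lower end is $0$ or has an immediate predecessor, and its upper end is $\m$ or has an immediate successor. Let $\Sigma$ contain both ends and these neighbours. The image of $w$ in $W_\Sigma$ is an interval meeting $C$, so either it is contained in $C$ or it consists of two adjacent primes. In both cases, $\p_v$ or $\q_v$ lies in $C$ for every $v\in W$ with the same image.
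\end{proof}

\begin{prop}\label{bounded}
If $T$ is silting and $f_T$ is bounded, then $T$ is of finite type.
\end{prop}
\begin{proof}
By Theorem~\ref{known}(iii) and Lemma~\ref{connective}, it is enough to show that $R\in\mathcal D_n$ for some $n$. This is clear if $R$ is a field.

Suppose that $\dim R=1$. We first find $0\ne s\in\m$ such that $R/sR$ lies in some $\mathcal D_n$. If $\m$ is principal, take its generator. Otherwise $\m=\m^2$. Pick $0\ne a\in\m$. Since $T$ generates and $\m\otimes K(a)\ne0$, the object $\m\otimes K(a)\otimes T$ of $\V_T$ is non-zero. By Lemma~\ref{cohomology}, it has a non-zero cohomology module $N$ lying in some $\mathcal D_n$. We have $aN=0$ and $N=\m N$. Choose $s\in\m$ with $sN\ne0$.

We claim that $N/sN$ has annihilator $sR$. If $rN\subseteq sN$ and $r\notin sR$, then $s=rr'$ with $r'\in\m$, and $rN=r'rN$. A power of $r'$ lies in $aR$, so $rN=0$, contrary to $sN\ne0$.

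Thus $R/sR$ embeds in a power $M\in\mathcal D_n$ of $N/sN$. This embedding is pure. Over a valuation domain it suffices to check that $rM\cap R/sR=r(R/sR)$ for $r\in R$ \cite{Wa}. This is trivial for $r\in sR$. Otherwise $s=rr'$, and an element of $R/sR$ lying in $rM$ is annihilated by $r'$, so it is divisible by $r$. Hence $R/sR\in\mathcal D_n$.

It follows that $\kappa(0)/R\cong\varinjlim R/s^jR$ lies in $\mathcal D_n$. Enlarging $n$, we also have $\kappa(0)\in\mathcal D_n$, and so $R\in\mathcal D_{n+1}$. Therefore $T$ is of finite type and $\V_T=\V_{f_T}$. In particular, $R\in\mathcal D_n$ already for $n=\max f_T$.

Now let $R$ be arbitrary and $n=\max f_T$. By base change and the cases just treated, all the stalks $\mathcal E_w$ from Lemma~\ref{arc} lie in $\mathcal D_n$. The embedding $\Gamma(W,\mathcal E)\to\prod_w\mathcal E_w$ is pure, since tensoring with a finitely presented module commutes with sections, stalks and products. So $\Gamma(W,\mathcal E)\in\mathcal D_n$, and Lemma~\ref{arc}(ii) gives $R\in\mathcal D_{n+1}$.
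\end{proof}

\subsection{Poles}

\begin{definition}
A semicontinuous function $f\colon\spec R\to\Z$ is \emph{weakly monotone} if it is monotone on every interval $[\p,\q]$ on which it is bounded. A prime $\p$ is a \emph{pole} of $f$ if for each $m$ there is $\rr\subsetneq\p$ such that $f\ge m$ on $[\rr,\p)$.

A \emph{test triple} $(s,I,n)$ for $f$ consists of an ideal $I$ which is either $R$ or a pole, an element $s\in I\cap\m$, and an integer $n$ such that $f\ge n$ on $V(s)\setminus V(I)$. We put
$$\V^f=\{X\mid I\otimes K(s)\otimes X\in\D^{\le-n}\text{ for all test triples }(s,I,n)\}.$$
\end{definition}

A pole $\p$ is non-zero and has no immediate predecessor, so $\sqrt{sR}\subsetneq\p$ for all $s\in\p$. Hence we can choose non-zero elements $x_1,x_2,\ldots\in\p$ such that $(x_m,\p,m)$ is a test triple and $x_{m+1}\notin\sqrt{x_mR}$. A prime strictly below $\p$ contains only finitely many $x_m$, and therefore $\p=\bigcup x_mR$. Every power of $x_{m+1}$ divides $x_m$. Thus $\p$ is idempotent, and $u_m=x_m/x_{m+1}$ satisfies $V(u_m)=V(x_m)$. As $\p$ is also flat, both $\p\otimes-$ and $\RHom(\p,-)$ vanish on complexes of $R/\p$-modules. Consequently, for every complex $Y$,
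\begin{equation}\label{almost}
\p\otimes Y\cong\p\otimes\RHom(\p,Y),\qquad\RHom(\p,Y)\cong\RHom(\p,\p\otimes Y).
\end{equation}

\begin{lem}\label{poles}
Let $f$ be weakly monotone and $f(\rr)\ge n$. Then there is a test triple $(s,I,n)$ with $\rr\in V(s)\setminus V(I)$.
\end{lem}
\begin{proof}
The set $Z=\{f<n\}$ is closed. If it has no element below $\rr$, put $s=0$. Otherwise let $s\in\rr$ lie outside the largest such element. If $Z$ has no element above $\rr$, put $I=R$. Otherwise let $\bb_0$ be the least such element. It then suffices to find a pole in $(\rr,\bb_0]$.

Put $\rr_0=\rr$. Suppose that $\rr_m\subsetneq\bb_m$ are such that $f\ge n+m$ on $[\rr_m,\bb_m)$ and $f(\bb_m)<n+m$. Then $f$ is not monotone on $[\rr_m,\bb_m]$, so it is unbounded there. Choose $\rr_{m+1}\in[\rr_m,\bb_m)$ with $f(\rr_{m+1})\ge n+m+1$. Let $\bb_{m+1}\subseteq\bb_m$ be the least prime above $\rr_{m+1}$ at which $f<n+m+1$. This continues the construction.

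The prime $\p=\bigcup\rr_m$ lies in all the intervals $[\rr_m,\bb_m]$. Since $f(\p)$ is finite, $\p=\bb_m$ for all large $m$. So $\p$ is a pole.
\end{proof}

\begin{prop}\label{exist}
If $f$ is weakly monotone, then $\V^f$ is a silting class with function $f$.
\end{prop}
\begin{proof}
We verify the hypotheses of Lemma~\ref{criterion}. The class $\V^f$ is closed under coproducts, and the triple $(0,R,\min f)$ shows that it lies in $\D^{\le-\min f}$.

Let $\mathcal S$ consist of the objects $I\otimes\RHom(K(s),R)[j]$, where $(s,I,n)$ is a test triple and $j<n$. Then $X\in\mathcal S^{\perp_0}$ means that $\RHom(I,K(s)\otimes X)\in\D^{\le-n}$ for all test triples. The first isomorphism in \eqref{almost} gives $\mathcal S^{\perp_0}\subseteq\V^f$.

Conversely, let $X\in\V^f$ and let $(s,\p,n)$ be a test triple with $\p$ a pole. Put $Y=\p\otimes K(s)\otimes X\in\D^{\le-n}$. Since $(u_m,\p,m)$ is a test triple, $K(u_m)\otimes Y\in\D^{\le-m}$. So for each fixed $i$, the element $u_m$ acts bijectively on $H^i(Y)$ for all large $m$. As $\p$ is the direct limit of $R\xrightarrow{u_1}R\xrightarrow{u_2}\cdots$, the Milnor sequence gives $H^i\RHom(\p,Y)\cong H^i(Y)$. By \eqref{almost}, $\RHom(\p,K(s)\otimes X)\in\D^{\le-n}$. For $I=R$ there is nothing to prove, and so $\V^f=\mathcal S^{\perp_0}$.

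The complex $I\otimes K(s)\otimes\kappa(\rr)$ has top cohomology in degree $0$ if $\rr\in V(s)\setminus V(I)$, and it vanishes otherwise. By Lemma~\ref{poles}, $\kappa(\rr)[n]\in\V^f$ if and only if $n\ge f(\rr)$.

It remains to see that $\V^f$ generates. In Lemma~\ref{arc}, let $W_n$ be the closed set of those $w$ with $f(\p_w)\le n$ and $f(\q_w)\le n$. Let $w\in W_n$, and let $(s,I,n')$ be a test triple with $n'>n$. The non-empty interval $V(s)\setminus V(I)$ contains neither $\p_w$ nor $\q_w$, and it cannot lie between them. So either $s\notin\q_w$ or $I\subseteq\p_w$, and in both cases $I\otimes K(s)\otimes\mathcal E_w=0$. Hence $\mathcal E_w[n]\in\V^f$, and $\Gamma(W,\mathcal E)\in\Loc(\V^f)$ by Lemma~\ref{baire}. All residue fields also lie in $\Loc(\V^f)$, and therefore so does $R$, by Lemma~\ref{arc}(ii).
\end{proof}

\subsection{The classification}

\begin{thm}\label{val}
Let $R$ be a valuation domain. There is a bijection between:
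\begin{enumerate}[\rm(1)]
\item equivalence classes of silting objects $T\in\D(R)$,
\item weakly monotone functions $f\colon\spec R\to\Z$.
\end{enumerate}
It is given by $T\mapsto f_T$, and the silting class attached to $f$ is $\V^f$. The object $T$ is of finite type if and only if $f_T$ is monotone. All silting objects are of finite type if and only if $R$ satisfies the ascending chain condition on prime ideals.
\end{thm}
\begin{proof}
Let $T$ be silting and $f=f_T$. By Lemma~\ref{connective}, $f$ is semicontinuous. If it is bounded on $[\p,\q]$, then $T\otimes R_{\p\q}$ is of finite type by Proposition~\ref{bounded}, so $f$ is monotone on this interval. Thus the map is well defined. It is onto by Proposition~\ref{exist}.

Next we show that $\V_T\subseteq\V^f$. Let $X\in\V_T$ and let $(s,I,n)$ be a test triple. If $I=R$, apply Lemma~\ref{connective} to $R/sR$. If $I=\p$ is a pole, apply it to the algebras $(R/sR)[x_m^{-1}]$. For $i>-n$, this shows that the module $H=H^i(K(s)\otimes X)$ satisfies $H[x_m^{-1}]=0$ for all $m$. Each element of $H$ is annihilated by a power of $x_{m+1}$, and hence by $x_m$. So $\p H=0$ and $\p\otimes H=0$, as required.

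Now let $T'$ be silting with $f_{T'}=f$. By Lemma~\ref{cohomology} and symmetry, to prove that $T$ and $T'$ are equivalent it suffices to show that every indecomposable pure-injective module $E\in\mathcal D_n(T)$ lies in $\mathcal D_n(T')$. The endomorphism ring of $E$ is local \cite{Pr}, so the elements of $R$ not acting bijectively on $E$ form a prime $\q$. Let $\p\subseteq\q$ be the largest prime annihilating $E$. Then $E$ is an $R_{\p\q}$-module.

We claim that $f\le n+1$ on $[\p,\q]$. Otherwise Lemma~\ref{poles} provides $\rr\in[\p,\q]$ and a test triple $(s,I,n+2)$ with $s\in\rr$ and $I\not\subseteq\rr$. The complex $I\otimes K(s)\otimes E[n]$ lies in $\D^{\le-n-2}$ and is concentrated in degrees $-n-1$ and $-n$, so it vanishes. Thus $s$ acts bijectively on $I\otimes_RE$. The kernel of $I\otimes_RE\to IE$ is annihilated by $s$, so it is zero. Since $sE\subseteq IE$, we obtain
$$E=IE\oplus\{e\in E\mid se=0\}.$$
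If $E=IE$, then $s\notin\q$. If $IE=0$, then $I\subseteq\p$. Both are impossible, which proves the claim.

By Proposition~\ref{bounded}, the objects $T\otimes R_{\p\q}$ and $T'\otimes R_{\p\q}$ are of finite type. They have the same function, so they are equivalent. Hence $E\in\mathcal D_n(T')$, and the map is injective.

If $T$ is of finite type, then $f_T$ is monotone. The converse follows from Proposition~\ref{tfae} and injectivity. If the primes satisfy the ascending chain condition, then there are no poles, and Lemma~\ref{poles} shows that every weakly monotone function is monotone.

Conversely, let $\p_0\subsetneq\p_1\subsetneq\cdots$ be primes with union $\p$. Put $f(\q)=\min\{n\ge0\mid\q\subseteq\p_n\}$ for $\q\subsetneq\p$, and $f=0$ on $V(\p)$. The sets $\{f\le n\}=[0,\p_n]\cup V(\p)$, $n\ge0$, are closed. An interval on which $f$ is bounded lies in $V(\p)$ or in some $[0,\p_n]$. So $f$ is weakly monotone, but not monotone.
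\end{proof}

\begin{ex}
Let $R$ be the valuation ring of $\mathbb{Q}(x_1,x_2,\dots)$ for the lexicographic monomial valuation, in which every power of $x_{n+1}$ divides $x_n$. This ring is countable. Its primes are $0$, the ideals $\p_n=\sqrt{x_nR}$, and their union $\m$. Put $f(\p_n)=n$ and $f(0)=f(\m)=0$. Then
$$\V^f=\{X\in\D^{\le0}\mid\m\otimes K(x_n)\otimes X\in\D^{\le-n}\text{ for all }n\ge1\}$$
is a silting class which is not of finite type.
\end{ex}

\begin{cor}\label{wdim}
Let $R$ be a commutative ring of weak global dimension at most one, for instance a Pr\"ufer domain. Then a silting object $T$ is determined up to equivalence by $f_T$. If $R$ satisfies the ascending chain condition on primes, then every silting object is of finite type, and Theorem~\ref{main} classifies all silting objects.
\end{cor}
\begin{proof}
An indecomposable pure-injective module is a module over some $R_\q$, and $R_\q$ is a valuation domain. So the first claim follows from Lemma~\ref{cohomology}, base change and Theorem~\ref{val}. Under the chain condition, $f_T$ is monotone on each $\spec R_\q$, so it is a Thomason function. By Proposition~\ref{tfae}, it is also the function of a silting object of finite type.
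\end{proof}

\begin{rem}\label{open}
Let $T$ be silting over an arbitrary commutative ring. By base change, the pullback of $f_T$ to the spectrum of any valuation domain over $R$ is weakly monotone. Theorem~\ref{counter} shows that this condition and semicontinuity do not characterize the functions $f_T$. We have no description of these functions in general, and we do not know whether $f_T$ always determines $T$.
\end{rem}

\end{document}
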